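# Sharp rates for the perception-robustness trade-off in deterministic restoration

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how well a deterministic $L$-Lipschitz estimator can imitate a posterior sampler. The error is the $p$-Wasserstein distance between the law of the pair (signal, measurement) and that of the pair (estimate, measurement). The best previous result is a lower bound of order $L^{-2}$, with no matching construction. For a bounded signal in dimension $d$ and a measurement in dimension $m$, we show that the optimal worst-case error is of order $L^{-\min\{1/(p+1),\,m/d\}}$, with no logarithmic factor. We also find the exact order for individual laws in the main regimes, including smooth posteriors, posteriors with separated modes and super-resolution. Finally, we quantify the price of robustness along the distortion-perception frontier and obtain the optimal approximation rate of Lipschitz generative models.

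*Keywords:* inverse problems, perceptual quality, robustness, optimal transport, Pareto frontier, generative models.

## 1. Introduction

A restoration algorithm receives a degraded measurement $Y$ of a signal $X$. Its output should look like a natural signal and be compatible with the measurement. A sample from the posterior distribution meets both requirements exactly, yet many algorithms in use are deterministic.

Ohayon, Michaeli and Elad (2024) showed that determinism has a price. As a deterministic estimator approaches the two requirements, its Lipschitz constant must diverge, and it becomes sensitive to small perturbations of its input. They called this the *perception-robustness trade-off*. Their bound is one-sided: it does not say which Lipschitz constant suffices, or how the answer depends on the degradation. In this work we answer both questions.

***Notation.*** All norms are Euclidean, $|E|$ is the volume of a set $E$, and $B(z,r)$ is an open ball. We fix $p\in[1,\infty)$ and write $\|Z\|_p=(\mathbb E|Z|^p)^{1/p}$. For random vectors, $W_p(Z,Z')$ is the Wasserstein distance between their laws. Positive constants $c,C$ may change from line to line and never depend on $L$. We write $a(L)\asymp b(L)$ if $cb(L)\le a(L)\le Cb(L)$ for all $L\ge1$.

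## 2. Problem statement and contributions

Let $(X,Y)\in\mathbb R^d\times\mathbb R^m$ have finite $p$-th moments. The degradation is *non-invertible* if $X$ is not almost surely equal to a measurable function of $Y$.

### 2.1. Restoration under a Lipschitz constraint

Following Ohayon et al. (2024), we measure the quality of an estimator $f:\mathbb R^m\to\mathbb R^d$ by

$$\mathcal P_p(f)=W_p\big((X,Y),(f(Y),Y)\big).\tag{Joint perceptual index}$$

Our object of study is

$$\varepsilon_p(L)=\inf\{\mathcal P_p(f):\operatorname{Lip}(f)\le L\}.\tag{Trade-off function}$$

By Kirszbraun's theorem, it makes no difference whether the constraint is imposed on $\mathbb R^m$ or only on the support of $Y$.

**Assumption 2.1.** The measurement has a density $\rho$ with $\sum_{z\in\mathbb Z^m}\operatorname{ess\,sup}_{z+[0,1)^m}\rho\le B$.

This holds for a bounded density with bounded support. It also holds for a bounded function of $X$ observed in nondegenerate Gaussian noise. The next definition describes posteriors with separated modes.

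**Definition 2.2 (Gap).** The law of $(X,Y)$ has a *gap* if there are a cube $Q_0\subset\mathbb R^m$, a $1$-Lipschitz $\ell:\mathbb R^d\to\mathbb R$ and constants $b_0,b_1,\theta,\Delta>0$ such that:

- on $Q_0$, the measurement has a density between $b_0$ and $b_1$;
- for almost every $y\in Q_0$, given $Y=y$, the events $\{\ell(X)\le0\}$ and $\{\ell(X)\ge\Delta\}$ each have probability at least $\theta$, and their union has probability one.

### 2.2. Contributions

Our main result identifies the order of the trade-off function.

**Theorem 2.3.** *Let $X\in[0,1]^d$, let Assumption 2.1 hold, and set*
$$\gamma=\min\Big\{\frac1{p+1},\frac md\Big\}.$$
*Then $\varepsilon_p(L)\le CL^{-\gamma}$ for all $L\ge1$, where $C$ depends only on $m,d,p,B$. Moreover, the following hold with constants that may depend on the law.*

| | Condition on $(X,Y)$ | Order of $\varepsilon_p(L)$ |
|---|---|---|
| (a) | It has a joint density and a gap | $L^{-\gamma}$ |
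| (b) | It has a joint density, and $d\ge(p+1)m$ | $L^{-m/d}$ |
| (c) | It lies in $[0,1]^{d+m}$, with a positive Lipschitz density on that cube | $L^{-\min\{1,m/d\}}$ |
| (d) | $X$ takes finitely many values, and there is a gap | $L^{-1/(p+1)}$ |
| (e) | $X$ has a bounded density, $Y=AX$ for a matrix $A$ of rank $m$, and $d\ge(p+2)m$ | $L^{-m/(d-m)}$ |

Case (a) occurs for all $m,d$. For example, take $Y$ uniform on $[0,1]^m$ and an independent $X$ uniform on $([0,\frac13]\cup[\frac23,1])\times[0,1]^{d-1}$. Hence $\gamma$ is the exact worst-case exponent.

***Consequences for restoration.*** Reaching perceptual index $\varepsilon$ requires, in the worst case, a Lipschitz constant of order $\varepsilon^{-\max\{p+1,\,d/m\}}$, and this order suffices. For noiseless fourfold super-resolution we have $d=16m$. With $p\in\{1,2\}$, case (e) then gives the exact order $\varepsilon^{-15}$ for every bounded prior density. The previous lower bound on the Lipschitz constant was $\varepsilon^{-1/2}$.

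***Distortion.*** Section 7 adds the mean squared error as a third criterion. At every nontrivial point of the Pareto frontier, the loss caused by a Lipschitz constraint is governed by $\varepsilon_2^2$.

***Generative models.*** The same tools give the optimal rate at which Lipschitz images of an $m$-dimensional latent variable approximate an arbitrary law on $[0,1]^d$ (Corollary 6.2).

## 3. Prior and related works

### 3.1. Perceptual quality and robustness

Blau and Michaeli (2018) formalized the conflict between distortion and perceptual quality. Ohayon et al. (2023) observed that deterministic estimators of high perceptual quality behave erratically. The closest result to ours is the following.

**Theorem 3.1 (Ohayon et al., 2024, Theorem 4.1).** *Suppose that $(X,Y)$ has a joint density and the degradation is non-invertible. For each $\eta>0$ there are $m_1,m_2>0$ such that $\mathcal P_p(f)\le\eta$ implies $\operatorname{Lip}(f)\ge m_1\mathcal P_p(f)^{-1/2}-m_2$.*

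In our notation this gives $\varepsilon_p(L)\ge cL^{-2}$. Theorem 5.1 shows that this order is never attained. We know of no earlier upper bound on the rate of $\varepsilon_p(L)$.

### 3.2. Optimal transport and generative models

Couplings with an atomless first marginal are limits of graphs of maps; see Pratelli (2007) and Beiglböck and Lacker (2018). De Pascale, Louet and Santambrogio (2014) prove density of Lipschitz transports under regularity assumptions. We borrow from this literature the idea of working cell by cell. These results are qualitative, whereas we need the optimal dependence on $L$.

Isoperimetric obstructions for Lipschitz generators appear in Tanielian et al. (2020) and Salmona et al. (2022). Bailey and Telgarsky (2018) use tent maps, space-filling constructions and volume bounds to study generators under a constraint on network size. Stéphanovitch et al. (2022) study Lipschitz generators of empirical measures with a one-dimensional latent space. Our lower bounds adapt the isoperimetric and volume arguments to the joint law.

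## 4. Upper bound for arbitrary posteriors

The upper bound needs no regularity of the posterior. It only uses a description of the set of possible signals.

**Assumption 4.1.** There are $\alpha\in(0,1]$ and $h:[0,1]^m\to\mathbb R^d$ such that $|h(a)-h(b)|\le H|a-b|^\alpha$ for all $a,b$, and $X\in h([0,1]^m)$ almost surely.

By the theorem of Badger and Palmer recalled in Appendix A, this holds with $\alpha=\min\{1,m/s\}$ whenever $X$ lies in a Lipschitz image of $[0,1]^s$. We set
$$q=1/\alpha-1,\qquad \kappa=\max\{p,q\},\qquad D=Hm^{\alpha/2}.$$
The diameter of $h([0,1]^m)$ is at most $D$.

**Theorem 4.2.** *Under Assumptions 2.1 and 4.1, for all $L\ge1$,*
$$\varepsilon_p(L)\le CL^{-1/(\kappa+1)}=CL^{-\min\{1/(p+1),\,\alpha\}},$$
*where $C$ depends only on $m,p,\alpha,H,B$.*

The constant does not depend on the ambient dimension $d$.

*Outline of the proof.* We cut the measurement space into small cubes. On each cube, a Brenier map followed by $h$ reproduces exactly the conditional law of the signal. The resulting estimator is discontinuous, and we replace it by a Lipschitz one using the two lemmas below. The complete proof is in Appendix B.

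### 4.1. Two geometric lemmas

For a bounded Borel map $u:\mathbb R^m\to\mathbb R^d$ and $\Lambda>0$, define the *defect*
$$e_\Lambda u(y)=\sup_{y'\in\mathbb R^m}\big(|u(y)-u(y')|-\Lambda|y-y'|\big)\ge0.$$
It is Borel, being a Lipschitz function of $(y,u(y))$. The first lemma uses the standard device of adding orthogonal coordinates before applying Kirszbraun's theorem.

**Lemma 4.3.** *There is a $\sqrt2\Lambda$-Lipschitz map $g$ with $|g-u|\le e_\Lambda u$ everywhere.*

*Proof.* Write $e=e_\Lambda u$. Let $(\delta_y)_{y\in\mathbb R^m}$ be an orthonormal family in a Hilbert space $\mathcal H$, and set
$$\iota(y)=\Big(y,\frac{e(y)}{\sqrt2\Lambda}\delta_y\Big)\in\mathbb R^m\oplus\mathcal H.$$
For $y\ne y'$ we have $|u(y)-u(y')|\le\Lambda|y-y'|+\min\{e(y),e(y')\}$. Hence
$$|u(y)-u(y')|^2\le2\Lambda^2|y-y'|^2+e(y)^2+e(y')^2=2\Lambda^2|\iota(y)-\iota(y')|^2.$$
Extend $\iota(y)\mapsto u(y)$ to a $\sqrt2\Lambda$-Lipschitz map $G$ on $\mathbb R^m\oplus\mathcal H$, and put $g(y)=G(y,0)$. Then $|g(y)-u(y)|\le\sqrt2\Lambda\,|(y,0)-\iota(y)|=e(y)$. ∎

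The second lemma is the core of the argument. Its first step is a form of the classical oscillation estimate for monotone maps (Alberti and Ambrosio, 1999).

**Lemma 4.4.** *Let $\varphi:\mathbb R^m\to\mathbb R$ be convex, with all subgradients in $[0,1]^m$. Let $T$ be a Borel selection of $\partial\varphi$, and let $u=h\circ T$. For every unit cube $Q$ and every $\Lambda\ge1$,*
$$\int_Q(e_\Lambda u)^p\le C\Lambda^{-p/\kappa},$$
*where $C$ depends only on $m,p,\alpha,H$.*

*Proof.* Let $\sigma$ be the distributional Laplacian of $\varphi$, a nonnegative Radon measure. For every compactly supported Lipschitz function $\chi$ we have $\int\chi\,d\sigma=-\int\langle\nabla\chi,\nabla\varphi\rangle$. Since $|\nabla\varphi|\le\sqrt m$, testing against a cutoff function gives
$$\sigma(B(z,R))\le\sqrt m\,|B(z,R+1)|.\tag{1}$$

*Step 1: oscillation.* We claim that $|y'-y|\le t$ implies
$$\sigma(B(y,4t))\ge c\,t^{m-1}|T(y')-T(y)|.\tag{2}$$
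Put $\psi(z)=\varphi(z)-\varphi(y)-\langle T(y),z-y\rangle$. This function is convex and nonnegative, vanishes at $y$, and has Laplacian $\sigma$. In particular, $\langle\nabla\psi(z),z-y\rangle\ge\psi(z)$ almost everywhere. Testing against $(16t^2-|z-y|^2)_+$ yields
$$16t^2\sigma(B(y,4t))\ge2\int_{B(y,4t)}\psi.$$
The vector $a=T(y')-T(y)$, which we may assume nonzero, belongs to $\partial\psi(y')$. Thus $\psi(z)\ge\langle a,z-y'\rangle\ge t|a|$ on the ball $B(y'+2ta/|a|,t)\subset B(y,4t)$. This proves (2).

*Step 2: one ball for each point.* Write $e=e_\Lambda u$. For $y\in Q$ with $e(y)>0$, choose $y'$ such that
$$|u(y)-u(y')|-\Lambda|y-y'|\ge e(y)/2.$$
Set $s(y)=|u(y)-u(y')|$ and $t(y)=s(y)/\Lambda$. Then $e(y)/2\le s(y)\le D$ and $|y-y'|\le t(y)\le D$. The Hölder condition gives $|T(y)-T(y')|\ge(s(y)/H)^{1/\alpha}$. By (2),
$$\sigma\big(B(y,4t(y))\big)\ge c\,t(y)^{m-1}s(y)^{1/\alpha}=c\,\Lambda\,t(y)^m s(y)^q.\tag{3}$$

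*Step 3: covering.* Apply Vitali's lemma to the balls $B(y,4t(y))$. We obtain disjoint balls $B(y_i,4t_i)$, where $t_i=t(y_i)$ and $s_i=s(y_i)$, such that each original ball meets one of them with $t_i\ge t(y)/2$. For this index, $y\in B(y_i,12t_i)$ and $e(y)\le4s_i$. Therefore
$$\int_Qe^p\le C\sum_it_i^ms_i^p.$$
All selected balls lie in a ball of radius $\sqrt m+4D$. Their disjointness, together with (1) and (3), gives
$$\sum_it_i^m\le C,\qquad\sum_it_i^ms_i^q\le C/\Lambda.$$
If $p\ge q$, use $s_i^p\le D^{p-q}s_i^q$ to obtain $\sum_it_i^ms_i^p\le C/\Lambda$. If $p<q$, Hölder's inequality gives $\sum_it_i^ms_i^p\le C\Lambda^{-p/q}$. ∎

**Remark 4.5.** The oscillations at all scales are charged to the single measure $\sigma$. This is why no logarithm appears in the critical case $p=q$, that is, $d=(p+1)m$.

## 5. Lower bounds

There are three obstructions, coming from ambiguity, dimension and separation of the modes. None of them requires the assumptions of Section 4.

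**Theorem 5.1.** *Let $L\ge1$.*

1. *We have $\varepsilon_p(L)\ge(1+L^2)^{-1/2}\inf_g\|X-g(Y)\|_p$, where $g$ ranges over measurable maps. The infimum is positive for every non-invertible degradation.*
2. *Suppose that the law of $(X,Y)$ dominates a nonzero measure $\pi'$ with bounded support, and that for some $s,K>0$ we have $\pi'(B(z,r))\le Kr^{m+s}$ for all $z,r$. Then $\varepsilon_p(L)\ge cL^{-m/s}$. In particular, this holds with $s=d$ whenever $(X,Y)$ has a joint density.*
3. *If the law has a gap, then $\varepsilon_p(L)\ge cL^{-1/(p+1)}$.*

Part 1 is elementary and already improves Theorem 3.1. Its factor $\sqrt{1+L^2}$ is familiar from distributionally robust reconstruction (van Maarschalkerwaart et al., 2026).

Part 3 has a simple interpretation. To reach index $\varepsilon$, the estimator must visit both modes in most cubes of side comparable to $\varepsilon$. Travelling between them takes a fraction at least of order $1/(L\varepsilon)$ of each such cube. This forces $\varepsilon^p\ge c/(L\varepsilon)$. The proof is in Appendix C.

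## 6. Regular posteriors and applications

### 6.1. Removing the randomness from a Lipschitz sampler

When the posterior has a Lipschitz sampler, the exponent $1/(p+1)$ disappears. One can then compute the seed from the measurement by an explicit piecewise linear map.

**Theorem 6.1.** *Let $V$ and $U$ be independent and uniform on $[0,1]^m$ and $[0,1]^k$. Suppose that $(X,Y)$ has the law of $(S(V,U),G(V))$, where $S$ is Lipschitz and $G$ is bi-Lipschitz onto its image. Then $\varepsilon_p(L)\le CL^{-\min\{1,m/k\}}$ for all $L\ge1$, with $C$ independent of $p$.*

The proof is in Appendix D.

### 6.2. Proof of Theorem 2.3

The upper bound is Theorem 4.2 with $\alpha=\min\{1,m/d\}$. Case (a) follows from parts 2 and 3 of Theorem 5.1, and case (b) from part 2.

For (c), consider the Rosenblatt map, which lists the successive conditional distribution functions of the coordinates of $(Y,X)$. Each of them is Lipschitz in all variables, and its derivative in its own variable is bounded below. The map is therefore a triangular bi-Lipschitz bijection of the cube, and it sends the law of $(Y,X)$ to the uniform law. Its inverse satisfies the hypothesis of Theorem 6.1 with $k=d$. Parts 1 and 2 of Theorem 5.1 give the matching lower bound.

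For (d), a finite set lies on a Lipschitz curve. Apply Theorem 4.2 with $\alpha=1$, and part 3 of Theorem 5.1.

For (e), write $X=A^+Y+X'$, where $A^+$ is the pseudo-inverse and $X'$ is the projection of $X$ onto $\ker A$. Then $X'$ lies in a cube of dimension $d-m$. Theorem 4.2 gives the rate $L^{-m/(d-m)}$ for $(X',Y)$, because $m/(d-m)\le1/(p+1)$. Adding $A^+y$ to the estimator changes its Lipschitz constant by a bounded amount and its index by a bounded factor. Conversely, $x\mapsto(x,Ax)$ does not decrease distances, so the law of $(X,Y)$ gives mass at most $Cr^d$ to balls of radius $r$. Apply part 2 of Theorem 5.1 with $s=d-m$. ∎

### 6.3. Lipschitz generators

**Corollary 6.2.** *Let $V$ be uniform on $[0,1]^m$, and let $Z$ range over random vectors in $[0,1]^d$. Then*
$$\sup_Z\ \inf_{\operatorname{Lip}(g)\le L}W_p(g(V),Z)\asymp L^{-1/\max\{p,\ d/m-1\}}.$$
*The upper bound also holds for a standard Gaussian $V$ in $\mathbb R^m$.*

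The proof is in Appendix E.

## 7. The Pareto frontier with distortion

Let $p=2$. In this section we assume $\mathbb E[X\mid Y]=0$. In general, the statements apply to the residual $X-M(Y)$, where $M(Y)=\mathbb E[X\mid Y]$, and to the correction $f-M$. If $M$ is Lipschitz, passing to the residual is a bi-Lipschitz change of coordinates and preserves the rates above.

We now allow randomized estimators $\hat X$, conditionally independent of $X$ given $Y$. Their mean squared error is $\mathrm{mmse}+\mathbb E|\hat X|^2$, where $\mathrm{mmse}=\mathbb E|X|^2$. For $\lambda\ge0$, consider
$$J_\lambda(\hat X)=W_2^2\big((X,Y),(\hat X,Y)\big)+\lambda\,\mathbb E|\hat X|^2.$$
Without a robustness constraint, the optimal estimators shrink a posterior sample towards the posterior mean. This is the geodesic interpolation used by Chzhen and Schreuder (2020) for the risk-fairness frontier, and by Freirich, Michaeli and Meir (2021) for the distortion-perception frontier. The next result uses it to transfer our rates to the whole frontier.

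**Proposition 7.1.** *Let $t=1/(1+\lambda)$. The minimum of $J_\lambda$ over randomized estimators is $(1-t)\,\mathrm{mmse}$, attained by $t$ times a posterior sample. For deterministic estimators,*
$$t\,\varepsilon_2(L/t)^2\ \le\ \inf_{\operatorname{Lip}(f)\le L}J_\lambda(f(Y))-(1-t)\,\mathrm{mmse}\ \le\ \varepsilon_2(L/t)^2.$$

*Proof.* Write $\hat X=tZ$. We have $\lambda t^2=t(1-t)$ and
$$|x-tz|^2+t(1-t)|z|^2=(1-t)|x|^2+t|x-z|^2.$$
Consequently,
$$J_\lambda(tZ)-(1-t)\,\mathrm{mmse}=\inf\mathbb E\big[t|X-Z'|^2+|Y-Y'|^2\big],$$
where the infimum is over couplings of $(X,Y)$ with a copy $(Z',Y')$ of $(Z,Y)$. The right-hand side lies between $t$ times and one times $W_2^2((X,Y),(Z,Y))$. It vanishes when $Z$ is a posterior sample. Finally, $f$ is $L$-Lipschitz exactly when $f/t$ is $L/t$-Lipschitz. ∎

As $t$ runs over $(0,1]$, the minimizers trace the frontier, with perceptual index $(1-t)\sqrt{\mathrm{mmse}}$ and mean squared error $(1+t^2)\,\mathrm{mmse}$. For a non-invertible degradation, none of these points is attained by a Lipschitz deterministic estimator. For instance, for a finite-valued signal with a gap and a measurement satisfying Assumption 2.1, the excess in $J_\lambda$ has exact order $L^{-2/3}$ for every fixed $\lambda$.

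## 8. Conclusion

We have determined the worst-case order of the perception-robustness trade-off for bounded signals, for every $p<\infty$ and in all dimensions, together with its exact order for the main classes of posteriors. The constants depend on the dimensions and have not been optimized. Exact leading constants, and sharp rates for unbounded signals, are not addressed here.

## Appendix A. Reminder

***Space-filling surfaces.*** For all $1\le m\le s$ there is an $(m/s)$-Hölder map from $[0,1]^m$ onto $[0,1]^s$. This is Corollary 1.2 of Badger and Palmer (2026), who build on Stong (1998); see also Shchepin (2026). When $m$ divides $s$, a product of Peano curves suffices. When $s\le m$, we use a projection.

***Kirszbraun's theorem.*** A Lipschitz map from a subset of a Hilbert space to a Hilbert space extends to the whole space with the same constant (Valentine, 1945).

***Brenier's theorem.*** Let $\mu$ be an absolutely continuous probability measure on $\mathbb R^m$ with finite second moment, and let $\nu$ be a probability measure on $[0,1]^m$. The gradient of some convex function $\varphi_0$ pushes $\mu$ to $\nu$ (Brenier, 1991). Replace $\varphi_0$ by
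$$\varphi(y)=\sup_{a\in[0,1]^m}\big(\langle a,y\rangle-\varphi_0^*(a)\big).$$
This function is finite, its subgradients lie in $[0,1]^m$, and $\nabla\varphi=\nabla\varphi_0$ holds $\mu$-almost everywhere.

The map $h$ of Assumption 4.1 has a Borel right inverse, given by the lexicographically smallest preimage. Every law on $h([0,1]^m)$ is therefore the image under $h$ of some such $\nu$. Consequently:

> **(T)** Every law on $h([0,1]^m)$ is the image of $\mu$ under a map $u=h\circ T$ of the form considered in Lemma 4.4.

***Vitali's lemma.*** A family of balls with bounded radii has a countable disjoint subfamily such that each ball of the family meets a selected ball of at least half its radius (Evans and Gariepy, 1992, Section 1.5).

***Volume of a transition layer.*** Let $F$ be a real $L$-Lipschitz function on a cube $Q\subset\mathbb R^m$ of side $r$. Suppose that $\{F\le\Delta/3\}$ and $\{F\ge2\Delta/3\}$ both have volume at least $\beta r^m$ in $Q$. Then
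$$|Q\cap\{\Delta/3<F<2\Delta/3\}|\ge c_m\beta\Delta\,r^{m-1}/L.\tag{4}$$
Indeed, truncate $F$ to $[\Delta/3,2\Delta/3]$ and call the result $\tilde F$. Its mean $\bar F$ over $Q$ is at distance at least $\Delta/6$ from one of the two endpoints. The $L^1$ Poincaré inequality gives
$$\beta r^m\Delta/6\le\int_Q|\tilde F-\bar F|\le C_mr\int_Q|\nabla\tilde F|.$$
The gradient is at most $L$ and vanishes almost everywhere outside the layer, which proves (4).

## Appendix B. Proof of Theorem 4.2

Let $L\ge1$, and set $n=\lfloor L^{1/(\kappa+1)}\rfloor$ and $\Lambda=L/n$. Then $\Lambda\ge n^\kappa\ge1$. Partition $\mathbb R^m$ into the cubes $Q=(z+[0,1)^m)/n$, $z\in\mathbb Z^m$.

*Step 1: a discontinuous estimator.* Suppose that $\mathbb P(Y\in Q)>0$. By (T), there is a map $u_Q$ as in Lemma 4.4 that sends $\operatorname{Law}(nY\mid Y\in Q)$ to $\operatorname{Law}(X\mid Y\in Q)$. For the other cubes, take $u_Q\equiv h(0)$. Define $u(y)=u_Q(ny)$ for $y\in Q$.

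Given $Y\in Q$, the pairs $(X,Y)$ and $(u(Y),Y)$ have the same first marginal. They can therefore be coupled so that their first components coincide, while both second components lie in $Q$. Hence
$$\mathcal P_p(u)\le\sqrt m/n.\tag{5}$$

*Step 2: its defect.* Only points with $|y-y'|<D/L$ can contribute a positive term to $e_Lu(y)$. If $y\in Q$ is at distance at least $D/L$ from $\partial Q$, these points lie in $Q$, and so
$$e_Lu(y)\le(e_\Lambda u_Q)(ny).$$
The remaining part of $Q$ has volume at most $2mDn^{-m}/\Lambda$, and there $e_Lu\le D$. Lemma 4.4 and $p\le\kappa$ give
$$\int_Q(e_Lu)^p\le Cn^{-m}\big(\Lambda^{-p/\kappa}+\Lambda^{-1}\big)\le Cn^{-m}n^{-p}.$$
Each cube $z+[0,1)^m$ contains $n^m$ cubes of the partition. By Assumption 2.1,
$$\mathbb E\big[e_Lu(Y)^p\big]\le CBn^{-p}.\tag{6}$$

*Step 3: a Lipschitz estimator.* Lemma 4.3 and (6) provide a $\sqrt2L$-Lipschitz map $f$ with $\|f(Y)-u(Y)\|_p\le C/n$. By (5) and the triangle inequality,
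$$\varepsilon_p(\sqrt2L)\le C/n\le2CL^{-1/(\kappa+1)}.$$
For Lipschitz constants in $[1,\sqrt2]$, the constant estimator $h(0)$ has index at most $D$. ∎

## Appendix C. Proof of Theorem 5.1

Fix an $L$-Lipschitz map $f$ and any coupling of $(X,Y)$ with $(f(Y'),Y')$, where $Y'$ has the law of $Y$. Put
$$R=|(X,Y)-(f(Y'),Y')|,\qquad\eta=\|R\|_p.$$
It suffices to bound $\eta$ from below.

***Part 1.*** By the Cauchy–Schwarz inequality,
$$|X-f(Y)|\le|X-f(Y')|+L|Y'-Y|\le\sqrt{1+L^2}\,R.$$
This proves the bound. Let $\tilde X$ be a conditionally independent copy of $X$ given $Y$. Then $\|X-\tilde X\|_p\le2\|X-g(Y)\|_p$ for every $g$, and the left-hand side is positive if the degradation is non-invertible.

***Part 2.*** Let $\theta'$ be the mass of $\pi'$, and let $r\le1$. Let $E$ be the $1$-neighbourhood of the projection of $\operatorname{supp}\pi'$ onto $\mathbb R^m$. Cover $E$ by at most $C(L/r)^m$ balls of radius $r/L$. The graph of $f$ over each of them lies in a ball of radius $\sqrt2r$.

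The points of $\operatorname{supp}\pi'$ within distance $r$ of the graph are thus covered by $C(L/r)^m$ balls of radius $3r$. Their $\pi'$-mass is at most $CL^mr^s$. For $r=cL^{-m/s}$ with $c$ small, this is at most $\theta'/2$. Hence $\mathbb P(R\ge r)\ge\theta'/2$, and $\eta\ge cL^{-m/s}$.

If there is a joint density, truncate it and restrict it to a large ball to obtain $\pi'$ with $s=d$.

***Part 3.*** Let $Q_0$ have side $2a$, and let $Q_1$ be the concentric cube of side $a$. Set $F=\ell\circ f$, which is $L$-Lipschitz, and
$$E=\{y\in Q_1:\Delta/3<F(y)<2\Delta/3\}.$$
Suppose that $Y'\in E$. Almost surely, either $Y\notin Q_0$ and $R\ge a/2$, or $\ell(X)\notin(0,\Delta)$ and $R\ge\Delta/3$. Markov's inequality gives
$$b_0|E|\le\mathbb P(Y'\in E)\le C\eta^p.\tag{7}$$

We next bound $|E|$ from below. Choose a constant $K$ such that
$$2^{m+1}(4/K)^p\le\theta b_0a^m/2.$$
Part 1 shows that $\eta>0$. We may assume $\eta\le\min\{a,\Delta/2\}/K$, since otherwise the conclusion holds trivially. Divide $Q_1$ into $N^m$ cubes of side $r=a/N$, where $N=\lfloor a/(K\eta)\rfloor$. Then
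$$K\eta\le r\le2K\eta\le\Delta.$$

For such a cube $Q$, let $Q^\circ$ be the concentric cube of side $r/2$. Call $Q$ *good* if
$$\mathbb P(Y\in Q^\circ,\ R\ge r/4)\le\tfrac12\theta b_0(r/2)^m.$$
Since $\mathbb P(R\ge r/4)\le(4/K)^p$, the choice of $K$ ensures that at least half of the cubes are good.

For a good cube, the event $\{Y\in Q^\circ,\ \ell(X)\le0,\ R<r/4\}$ has probability at least $\frac12\theta b_0(r/2)^m$. On this event, $Y'\in Q$ and $F(Y')\le\Delta/4$. The density of $Y'$ on $Q$ is at most $b_1$, so
$$|Q\cap\{F\le\Delta/3\}|\ge cr^m.$$
The same argument with the event $\{\ell(X)\ge\Delta\}$ gives $|Q\cap\{F\ge2\Delta/3\}|\ge cr^m$. Applying (4) and summing over the good cubes, we obtain
$$|E|\ge\frac{cN^mr^{m-1}}L=\frac{ca^m}{Lr}\ge\frac c{L\eta}.$$
Together with (7), this yields $\eta^{p+1}\ge c/L$. ∎

## Appendix D. Proof of Theorem 6.1

Let $\tau(t)=2\operatorname{dist}(t,\mathbb Z)$. This map is $2$-Lipschitz, and $\tau(\xi)$ is uniform on $[0,1]$ whenever $\xi$ is uniform modulo $1$. Fix an integer $n\ge1$.

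*Step 1: folding a rectangle.* This step is a continuous analogue of the folding of grids; compare Kosaraju and Atallah (1988). For $0<a\le b$, define a map from $[0,nb]\times[0,a]$ to $[0,b]\times[0,na]$ by
$$(s,t)\longmapsto\Big(b\,\tau\Big(\frac sb\Big),\ na\,\tau\Big(\frac s{nb}+\frac t{na}\Big)\Big).$$
It is $4$-Lipschitz, and it sends the uniform law to the uniform law. To see the latter, write $s/b=j+w$, with $j$ uniform on $\{0,\dots,n-1\}$ and $w$ independent and uniform on $[0,1)$. The second argument of $\tau$ is $w/n+(j+t/a)/n$. Given $w$, it is uniform modulo $1$.

*Step 2: producing the seed.* We construct $g:[0,1]^m\to[0,1]^k$ with $\operatorname{Lip}(g)\le Cn^{(k-m)_+}$, such that $g(V)$ can be coupled with $U$ at distance at most $Cn^{-m}$. If $k\le m$, take a coordinate projection.

If $k>m$, start from the box $[0,n^k]^m\times[0,1]^{k-m}$. The exponents of its sides sum to $mk$. As long as they are not all equal to $m$, choose one exponent above $m$ and one below $m$. Step 1 decreases the former and increases the latter by one.

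After $m(k-m)$ steps we obtain a $4^{m(k-m)}$-Lipschitz map $\Psi$ onto $[0,n^m]^k$ that sends the uniform law to the uniform law. Set $g(v)=n^{-m}\Psi(n^kv,0)$. If $U'$ is uniform on $[0,1]^{k-m}$ and independent of $V$, then $n^{-m}\Psi(n^kV,U')$ is uniform on $[0,1]^k$ and lies within $Cn^{-m}$ of $g(V)$.

*Step 3: the estimator.* Define
$$\Phi(v)=g\big(\tau(n^mv_1),\dots,\tau(n^mv_m)\big).$$
Then $\operatorname{Lip}(\Phi)\le Cn^{\max\{k,m\}}$. Given that $V$ lies in any cell of the grid of side $n^{-m}$, the variable $\Phi(V)$ has the unconditional law of $g(V)$. Coupling cell by cell, we can place $(U,V)$ and a copy of $(\Phi(V),V)$ at distance at most $Cn^{-m}$ almost surely.

Set $f(G(v))=S(v,\Phi(v))$, and extend $f$ by Kirszbraun's theorem. Since $(u,v)\mapsto(S(v,u),G(v))$ is Lipschitz,
$$\operatorname{Lip}(f)\le C_0n^{\max\{k,m\}},\qquad\mathcal P_p(f)\le Cn^{-m}.$$
Take the largest $n$ with $C_0n^{\max\{k,m\}}\le L$. If there is none, a constant estimator suffices. ∎

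## Appendix E. Proof of Corollary 6.2

Take $\alpha=\min\{1,m/d\}$, so that $\kappa=\max\{p,d/m-1\}$. By (T), there is a map $u$ as in Lemma 4.4 such that $u(V)$ has the law of $Z$. Both latent densities satisfy Assumption 2.1. Summing Lemma 4.4 over unit cubes gives $\|e_\Lambda u(V)\|_p\le C\Lambda^{-1/\kappa}$. Lemma 4.3 yields the upper bound for $L\ge\sqrt2$, and a constant map handles smaller $L$.

For the lower bound, first let $Z$ be uniform on $\{0,(1,0,\dots,0)\}$. Put $\eta=W_p(g(V),Z)$, and let $F$ be the first coordinate of $g$. By Markov's inequality, the set $\{1/3<F<2/3\}$ has volume at most $(3\eta)^p$. Each of the sets $\{F\le1/3\}$ and $\{F\ge2/3\}$ has volume at least $1/2-(3\eta)^p$. Thus either $(3\eta)^p>1/4$, or (4) gives $(3\eta)^p\ge c/L$. In both cases $\eta\ge cL^{-1/p}$.

Finally, suppose that $d>m$ and let $Z$ be uniform on $[0,1]^d$. For $r\le1$, the image $g([0,1]^m)$ is covered by $C(L/r)^m$ balls of radius $r$. Its $r$-neighbourhood therefore has volume at most $CL^mr^{d-m}$. This is at most $1/2$ for $r=cL^{-m/(d-m)}$, and hence $W_p(g(V),Z)\ge cL^{-m/(d-m)}$. ∎
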